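\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf 1}

\title{\bf Private Feedback as a Substitute for Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm has assessed an employee's potential. It must decide what to tell the employee and his manager before he reports, by cheap talk, on the circumstances of a project. Under public feedback, the loss from strategic communication is linear in the employee's average bias $b$, even with a mediator. We allow arbitrary private feedback. First, if potential has a density, the least attainable loss is asymptotically $(2b)^{3/2}/(3\sqrt{f(1)})$ as the conflict vanishes, where $f$ is the density of circumstances on $[0,1]$. This loss is achieved by signals that separately reveal nothing about potential, whereas revealing potential to either party restores a linear loss. Second, for uniform circumstances and every bounded distribution of potential, the least loss is $\kappa b/3+o(b)$, where $\kappa$ is an explicit function of the support. Third, in the uniform-quadratic model with any constant bias $b<1/2$, the least loss is at least $(2b)^{3/2}/3-b^2$ and converges to this value as potential becomes dispersed. This value is strictly below the classical mediation bound.
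\begin{description}
\item[Keywords:] Information design; Cheap talk; Private feedback; Mediation; Delegation
\item[JEL Classification:] D82, D83, D23.
\end{description}
\end{abstract}

\newpage
\section{Introduction}

Firms often know something that neither a manager nor her subordinate knows. A formal assessment of the subordinate's potential is a leading example, and it bears directly on how demanding his next assignment should be. The right assignment also depends on project circumstances that only the employee observes. If he gains more from ambitious work than the firm does, he overstates these circumstances, the manager discounts his report, and part of his knowledge goes unused \citep{CS}. How much of this loss can the firm recover through the way it shares its assessment?

\citet{KT} asked how such feedback should be designed, and gave the answer for binary potential and public signals. \citet{JR} study a closely related problem. A public signal changes the expected conflict of interest, and with it the quality of the conversation that follows. But it leaves the average conflict unchanged, and the loss from cheap talk is approximately linear in the conflict. In the uniform-quadratic model, a small average bias $b$ therefore costs about $b/3$ under the best public policy. A neutral mediator does not alter this rate \citep{GHPS}. The standard remedy is delegation, which lowers the loss to order $b^2$ \citep{Dessein}, but it requires the manager to commit not to overrule the employee.

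This paper drops the requirement that feedback be public. The firm may send any pair of correlated private signals about potential. It gains no other instrument: it never observes the circumstances, the employee knows them perfectly and sends one costless message, there are no transfers, and the manager chooses freely.

We find that the assessment can then do much of the work of commitment. A simple case shows why. Let the ideal assignment be $\omega+\theta$, where $\omega$ denotes circumstances and $\theta$ potential. Suppose that the bias is a constant $b$, that $\theta$ is uniform on a long interval, and that the manager sees only the recommendation
\begin{equation}\label{eq:cap}
y=\theta+\min\{\omega,c\}+b .
\end{equation}
The employee is willing to report $\omega$, because he receives his favorite assignment up to a cap. A manager who knew $\theta$ would invert the recommendation and undo the bias. To a manager who does not, any recommendation away from the extremes says nothing about $\omega$. She follows it provided that it is correct on average, and this single condition determines the cap $c$. The task is to see what survives when potential is bounded, concentrated or discrete, and when nobody is available to collect the employee's report.

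We obtain three results. The first and main one is a sharp law for small conflicts (Proposition~\ref{prop:main}). For every positive Lipschitz density $f$ of circumstances on $[0,1]$, and every bounded distribution of potential that has a density, the least loss over all feedback policies is
\[
\bigl(1+o(1)\bigr)\frac{(2b)^{3/2}}{3\sqrt{f(1)}} .
\]
The best public policy is thus worse than the optimum by an unbounded factor. The optimum is approached by signals that, taken one at a time, are independent of potential. Secrecy is needed on both sides: if either party learns potential, the loss is again linear.

Second, for uniform circumstances we determine the first-order loss for every bounded distribution of potential (Proposition~\ref{prop:kappa}). It is $\kappa b/3$, where $\kappa\in[0,1]$ depends only on the support of potential, through the differences between its points. In the binary model of \citet{KT}, $\kappa$ is at most the distance between high and low potential. For the two values used in their first figure, private feedback removes more than 92\% of the first-order loss.

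Third, the gain is not confined to small conflicts. In the uniform-quadratic model with a constant bias $b\le1/2$, the loss can never fall below $(2b)^{3/2}/3-b^2$, and it converges to this value as potential becomes dispersed (Proposition~\ref{prop:diffuse}). For every $b<1/2$, this is strictly less than the loss $b(1-b)/3$ under optimal mediation.

These results change the practical message. \citet{KT} show that, among public policies, full disclosure is optimal when the conflict is small. Once private feedback is available and potential is continuous, any fixed public signal that moves the expected conflict is strictly harmful in that same limit. The firm should make full use of its assessment while showing it to neither party.

Two difficulties arise in the proofs. Private feedback cannot be analyzed by concavification, since the players no longer share a posterior. In addition, the gains are so small in absolute terms that approximate equilibria could easily be misleading. We build recommendations that are exactly obedient, remove the remaining error in the employee's incentives at a controlled cost, and then encode the result in finitely many private signals. All our upper bounds therefore refer to exact equilibria with finite experiments.

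After discussing the literature, we set up the model in Section~2 and describe its equilibria in Section~3. Section~4 treats public and revealing feedback as a benchmark. Section~5 contains the three results, and Section~6 closes. Proofs are in the Appendix.

\paragraph{Related literature:} The paper connects feedback design with the theory of communication protocols.

On feedback design, the closest papers are \citet{KT}, whose model we extend, and \citet{JR}. The latter compare public disclosure under cheap talk, mediation and commitment, and also let the decision maker retain the raw data. Without commitment, all of these arrangements fall under our benchmark and have a linear loss. \citet{SW} study disclosure by an informed intermediary in a team with discrete types. \citet{Ball} shows that an intermediary who aggregates manipulable features into a score can partly substitute for the receiver's commitment. We share that theme, but distortion is costly in his model, whereas messages are free in ours.

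On protocols, \citet{Dilme} characterizes direct cheap talk with a small conflict. Conversation \citep{KM} and noise \citep{BBK} can improve on direct talk. \citet{GHPS} show that no protocol run by an uninformed mediator beats $b(1-b)/3$ in the uniform-quadratic model. Our lower bounds build on their way of combining the envelope condition with obedience. Our upper bounds show what changes when the designer knows an independent component of the state. The cap in \eqref{eq:cap} comes from the theory of delegation \citep{Holmstrom,MS}, and one of our constructions uses withheld information as burned money in the sense of \citet{AB}. The idea that a receiver accepts advice she cannot invert is central to \citet{AC}. There it comes from the complexity of the environment, while here it is designed.

Several papers improve communication by limiting or scrambling what the sender knows about the state he reports \citep{Watson,Ivanov,Krahmer}. Our designer has no control over that knowledge. Finally, our encoding adapts the use of correlated signals in place of a mediator, due to \citet{Forges}; see also \citet{Blume} and \citet{VF}. Individually uninformative private disclosures also appear in \citet{Zhu}. The extra requirement in our encoding is that it must convey the designer's own information without leaking it.

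\section{Model}

We extend the model of \citet{KT} to general distributions and private signals. There is a designer (the firm), a sender (the employee, he), and a receiver (the manager, she).

\paragraph{Communication game:} Circumstances $\omega\in[0,1]$ have a strictly positive Lipschitz density $f$. Potential $\theta$ is independent of $\omega$ and has a nondegenerate distribution $G$ with compact support $\Theta$. Let $L=\min\Theta$ and $H=\max\Theta$, and let $\mu$ and $\sigma^2$ be the mean and variance of $\theta$. Only the sender observes $\omega$, and neither he nor the receiver observes $\theta$. The receiver chooses $y\in\mathbb R$. Writing $t=\omega+\theta$, payoffs are
\[
u_0=u_R=-(y-t)^2,\qquad u_S=-(y-t-B)^2,\qquad B=d\,\beta(\theta).
\]
Here $d>0$ measures the conflict, and $\beta(\theta)=\beta_0+\beta_1\theta$ with $\beta_1\ge0$ and $\beta(L)>0$. The \emph{average bias} is $b=\E B$.

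The case $\beta(\theta)=\theta$, $f\equiv1$ and $\Theta=\{L,H\}$ is the model of \citet{KT} with a manager who shares the firm's objective. The case $\beta\equiv1$ is the constant bias of \citet{CS}.

\paragraph{Feedback design:} A \emph{feedback experiment} assigns to each $\theta$ a distribution over a finite set of signal pairs $(s_S,s_R)$. The sender observes only $s_S$ and the receiver only $s_R$. The experiment is \emph{public} if $s_S=s_R$ always. The designer takes no further part in the game.

\paragraph{Timing of the game:} Play proceeds in four stages.
\begin{enumerate}
\item The designer announces an experiment, to which she is committed.
\item The pair $(\omega,\theta)$ and the signals are drawn.
\item Knowing $(\omega,s_S)$, the sender picks a message $m$ from a finite set, which may be as large as desired.
\item Knowing $(s_R,m)$, the receiver picks $y$.
\end{enumerate}

\paragraph{Equilibrium concept:} We use perfect Bayesian equilibrium and select in the designer's favor. The \emph{loss} of an outcome is $\E(y-t)^2$. The object of study is
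\[
\ell^*(d)=\text{the infimum of the loss over all feedback experiments and their equilibria}.
\]
Our lower bounds hold in every equilibrium. In statements about $d\to0$, we hold $f$, $G$ and $\beta$ fixed, so that $b$ is proportional to $d$.

\section{Equilibrium of the Communication Game}

\subsection{Equilibrium Characterization}

It helps to imagine a mediator who knows $\theta$. A \emph{mechanism} assigns a lottery over recommendations $y\in[L,1+H]$ to each report of $\omega$ and each $\theta$. It is \emph{truthful} if every type $\omega$, not knowing $\theta$, finds it optimal to report $\omega$. It is \emph{obedient} if $\E[t\mid y]=y$ under honest reporting.

Under honest reporting, let $e=y-t$ be the error and $\ell=\E e^2$ the loss, and define
\[
h(\omega)=\E[e\mid\omega],\qquad
Q(\omega)=\E[(e-B)^2\mid\omega],\qquad
D(\omega)=Q(\omega)+2\int_0^\omega\bigl(h(z)-b\bigr)\,dz .
\]
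Thus $h$ is the expected overshoot of a type and $Q$ is his expected loss. By the triangle inequality,
\begin{equation}\label{eq:triangle}
\bigl|\sqrt{\E Q}-\sqrt\ell\,\bigr|\le d\,\beta(H).
\end{equation}
The next lemma combines the revelation principle \citep{Myerson} with the usual envelope condition.

\begin{lemma}[Equilibrium outcomes]\label{lem:outcomes}
Every equilibrium outcome is generated by a truthful and obedient mechanism. A mechanism is truthful if and only if $\omega+h(\omega)$ is nondecreasing and $D$ is constant. In that case $\sqrt Q$ is $1$-Lipschitz and
\begin{equation}\label{eq:envelope}
Q'(\omega)=2\bigl(b-h(\omega)\bigr)\quad\text{almost everywhere.}
\end{equation}
\end{lemma}

The first statement remains true with several rounds of talk or with a mediator, so our lower bounds cover those protocols too.

\subsection{The Designer's Problem}

Our designer is weaker than the imagined mediator, since she never hears a report. The following lemma shows that this rarely matters. It also shows that a small violation of the envelope condition can be removed at a proportionally small cost.

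\begin{lemma}[From mechanisms to feedback]\label{lem:implement}
Let $C_0=4(H-L)^2\var(t)/\sigma^4$. Suppose that an obedient mechanism has loss $\ell$, that $\omega+h(\omega)$ is nondecreasing, and that $D$ stays within $\eta\ge0$ of a constant. If $\ell+C_0\eta<\sigma^2$, then
\[
\ell^*(d)\le\ell+C_0\eta .
\]
The bound is approached by experiments in which each of $s_S$ and $s_R$, on its own, is independent of $\theta$.
\end{lemma}

The experiment works like a codebook. The receiver gets a random table that translates messages into assignments. The sender gets one code word for each report he might wish to make. The designer chooses the code words so that the table translates them into the recommendations for the true $\theta$. Any other message produces an assignment that is essentially unrelated to potential, which the sender dislikes.

With $\eta=0$, the two lemmas show that $\ell^*(d)$ equals the least loss of an informed mediator whenever the latter is below $\sigma^2$. If $\sigma^2>\var(\omega)$, this holds for every $d$, because the mediator can always recommend $\E\omega+\theta$.

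\section{Benchmark Case: Public or Revealing Feedback}

We first identify the policies that leave the loss linear in the conflict. The tool is a pair of inequalities, one for each player. Let $K=1+\operatorname{ess\,sup}|f'|/f$, so that $K=1$ in the uniform case.

\begin{lemma}[Two inequalities]\label{lem:test}
\begin{enumerate}
\item In an obedient mechanism, $\E[e\lambda(t)]\le\ell$ for every bounded $\lambda$ such that $y+\lambda(y)$ is nondecreasing on $[L,1+H]$.
\item In a truthful mechanism,
\[
\E[e\Lambda(\omega)]\ge b\,\E\Lambda(\omega)-\frac K2\,\E Q
\]
for every $\Lambda:[0,1]\to[0,1]$ such that $\Lambda(1)=0$ and $\omega+\Lambda(\omega)$ is nondecreasing.
\end{enumerate}
Both statements also hold when $G$ is degenerate.
\end{lemma}

\begin{proposition}[When the loss is linear]\label{prop:linear}
There is $\gamma>0$ such that, for all small $d$, every equilibrium has loss at least $\gamma d$ in each of the following cases:
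\begin{enumerate}
\item feedback is public, even if the players then use a mediator who has no further information about $\theta$;
\item the receiver observes $\theta$ in addition to her signal;
\item the sender observes $\theta$ in addition to his signal.
\end{enumerate}
If $f\equiv1$, the least loss in cases 1 and 2 is $b/3+o(b)$.
\end{proposition}

In the uniform case, therefore, no public policy improves on the first-order loss of ordinary cheap talk about $\omega$. Handing the assessment privately to the manager does not improve on it either.

\section{Main Analysis}

\subsection{Preliminaries}

We build obedient mechanisms by starting from the first best, $y=t$, and pooling some states. A \emph{plan} is a finite measure $\Pi$ on triples $(\omega,\theta,y)$ such that
\[
\int(y-t)\psi(y)\,d\Pi=0\quad\text{for every bounded measurable }\psi .
\]
Its \emph{load} is the density of its $(\omega,\theta)$-marginal with respect to the prior. Its \emph{push} is the Lebesgue density of the $\omega$-marginal of the signed measure $(y-t)\,\Pi$. These densities exist for all the plans we use, and a push always integrates to zero.

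Sums of plans are plans. A plan with load at most one becomes an obedient mechanism when we recommend $y=t$ on the remaining probability. In that mechanism, $f(\omega)h(\omega)$ equals the push.

Consider two states with $\omega+\theta+2\varepsilon=\omega'+\theta'$. Pooling them at the midpoint raises the assignment of type $\omega$ by $\varepsilon$ and lowers that of type $\omega'$ by $\varepsilon$. The loss is only of order $\varepsilon^2$, even if $\omega$ and $\omega'$ are far apart. With continuous potential, such pools can generate any pattern of overshooting that averages to zero.

\begin{lemma}[Redistributing the overshoot]\label{lem:push}
Suppose that $G$ has a density. There are constants $C,\varepsilon_0>0$, depending only on $f$ and $G$, with the following property. For every bounded measurable $r$ on $[0,1]$ with $\int_0^1r=0$ and every $\varepsilon\in(0,\varepsilon_0]$, some plan has push $r$, errors $|y-t|=\varepsilon$, and load at most $C\|r\|_\infty/\varepsilon$.
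\end{lemma}

\subsection{Optimal Feedback with Continuous Potential}

\begin{proposition}[The three-halves law]\label{prop:main}
For every $G$,
\[
\liminf_{d\to0}\frac{\ell^*(d)}{b^{3/2}}\ge\frac{2\sqrt2}{3\sqrt{f(1)}} .
\]
If $G$ has a density, then
\[
\lim_{d\to0}\frac{\ell^*(d)}{b^{3/2}}=\frac{2\sqrt2}{3\sqrt{f(1)}},
\]
and this limit is achieved by experiments in which each signal, on its own, is independent of $\theta$.
\end{proposition}

The density of potential need not be smooth, bounded or widely spread. Its shape affects the leading term only through the average bias. The distribution of circumstances matters only through its density at the top.

The proposition also shows how far information design can go. A receiver who knew $\theta$ and could commit to $y=t+b$ would lose only $b^2$. Private feedback raises the exponent from $1$ to $3/2$, and no feedback policy raises it further.

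Because the leading term is convex in the bias, public information now has a cost.

\begin{corollary}[Public signals are harmful]\label{cor:public}
Suppose that $G$ has a density and that the designer must release a fixed finite public signal $s$ alongside her private feedback. Let $b_s=\E[B\mid s]$. As $d\to0$, the least loss is
\[
\bigl(1+o(1)\bigr)\frac{\E[(2b_s)^{3/2}]}{3\sqrt{f(1)}} .
\]
Unless $b_s$ is constant, this exceeds $\ell^*(d)$ by a factor that converges to a number greater than one.
\end{corollary}

\paragraph{Proof sketch of Proposition \ref{prop:main}}
An obedient receiver does not overshoot on average, so $\E h=0$. By \eqref{eq:envelope}, the sender's loss must then rise somewhere, and the cheapest place is the top of the type space. The highest type must lose about $w^2=2b/f(1)$. Since $\sqrt Q$ is $1$-Lipschitz, the types within distance $w$ of him lose at least about $f(1)w^3/3$ in total. This is the lower bound.

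The capped rule \eqref{eq:cap} has exactly this pattern of losses, but it is not obedient. We keep the cap and pool each capped recommendation with a small mass of states whose ideal action lies just below it. Lemma~\ref{lem:push} then gives every uncapped type an expected overshoot of exactly $b$, using errors of order $d$. These changes cost $O(d^2)$, and so does the correction in Lemma~\ref{lem:implement}.

\subsection{Optimal Feedback with Arbitrary Potential}

When potential is discrete, only certain pairs of circumstances can be pooled cheaply. Let $\Omega_G$ be the smallest subset of $(0,1]$ that contains $1$ and satisfies
\[
z\in\Omega_G,\quad\theta,\theta'\in\Theta,\quad z+\theta-\theta'\in(0,1]
\quad\Longrightarrow\quad z+\theta-\theta'\in\Omega_G .
\]
These are the circumstances linked to the top by a chain of states in which neighbors share an ideal action. Removing the closure of $\Omega_G$ from $(0,1)$ leaves a collection of open intervals, which we call \emph{gaps}. Define
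\[
\kappa(G)=\sum_{\text{gaps }I}|I|^2 .
\]

\begin{proposition}[The first-order loss]\label{prop:kappa}
Let $f\equiv1$. For every $G$,
\[
\lim_{d\to0}\frac{\ell^*(d)}{b}=\frac{\kappa(G)}3 .
\]
\end{proposition}

In ordinary cheap talk, messages must become steadily coarser as $\omega$ rises. At each point of $\Omega_G$, the designer can use an overshoot, offset at the top of the type space, to restart this process. Each gap then behaves like a separate communication game. A gap $I$ has probability $|I|$ and conditional loss $b|I|/3$, which gives the formula.

\begin{corollary}[Binary and infinite supports]\label{cor:binary}
Let $f\equiv1$.
\begin{enumerate}
\item If $\Theta=\{L,H\}$, $\Delta=H-L$ and $k=\lfloor1/\Delta\rfloor$, then for every interior prior
\[
\ell^*(d)=\bigl\{k\Delta^2+(1-k\Delta)^2\bigr\}\frac b3+o(b).
\]
\item If $\Theta$ is infinite, then $\ell^*(d)=o(b)$.
\item Private feedback improves on public feedback at first order if and only if two points of $\Theta$ are less than one apart.
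\end{enumerate}
\end{corollary}

For $L=1/40$ and $H=1/10$, the values in Figure~1 of \citet{KT}, we have $k=13$ and $\kappa=0.07375$. The corollary also shows that a binary model understates what feedback can do, since it always leaves a linear loss.

\subsection{Conflicts of Any Size}

We now fix the conflict and let potential become dispersed instead. We use the constant-bias model, for which the values of the other protocols are known.

\begin{proposition}[The exact limit for a fixed bias]\label{prop:diffuse}
Let $f\equiv1$, $\beta\equiv1$ and $b\in(0,1/2]$. For every $G$,
\[
\ell^*(b)\ge\frac{(2b)^{3/2}}3-b^2 .
\]
Suppose that $\theta=N\theta_0$, where $\theta_0$ has a continuous density on a compact interval. Then $\ell^*(b)$ converges to this bound as $N\to\infty$.
\end{proposition}

The improvement over the mediation bound of \citet{GHPS} is
\[
\frac{b(1-b)}3-\left\{\frac{(2b)^{3/2}}3-b^2\right\}=\frac b3\bigl(1-\sqrt{2b}\bigr)^2 ,
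\]
which is positive for every $b<1/2$. Table~\ref{tab:compare} compares the four arrangements. At $b=0.05$, mediation closes less than 1\% of the distance between cheap talk and commitment. Private feedback closes 58\%.

\begin{table}[ht]
\centering
\caption{Least loss in the uniform-quadratic model}\label{tab:compare}
\smallskip
\begin{tabular}{lcccc}
\toprule
& $b=0.01$ & $b=0.05$ & $b=0.10$ & $b=0.25$\\
\midrule
Cheap talk & 0.00330 & 0.01593 & 0.03083 & 0.08333\\
Mediation & 0.00330 & 0.01583 & 0.03000 & 0.06250\\
Private feedback & 0.00084 & 0.00804 & 0.01981 & 0.05535\\
Commitment & 0.00010 & 0.00233 & 0.00867 & 0.04167\\
\bottomrule
\end{tabular}

\smallskip
\begin{minipage}{0.9\linewidth}\footnotesize
\textit{Notes:} The third row is the limit in Proposition~\ref{prop:diffuse}. In the other rows $\theta$ is public. The mediation and commitment losses are $b(1-b)/3$ and $b^2-4b^3/3$ \citep{GHPS}.
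\end{minipage}
\end{table}

\subsection{Summary and Managerial Implications}

An assessment is useful to the firm in two ways. It tells the firm what the employee can handle, and it keeps the manager from undoing the employee's advice. Revealing it to the manager preserves the first use and destroys the second.

\paragraph{Assessments should be used without being shown:} Our mechanisms have a direct organizational reading. The office that holds the assessment takes the employee's report in confidence and gives the manager one nonbinding recommendation. Lemma~\ref{lem:implement} shows that the firm can match this arrangement even if the employee speaks only to the manager.

\paragraph{The rating scale matters:} Since payoffs are quadratic and $\beta$ is affine, $\theta$ can be read as the firm's estimate of potential. A scale with two grades leaves a communication loss that is linear in the conflict. A continuous score reduces the order of that loss, even if the score varies little across employees.

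\paragraph{The remaining loss falls on the best projects:} In the designs behind Propositions~\ref{prop:main} and~\ref{prop:diffuse}, most employees receive approximately their preferred assignments. Those who report the most favorable circumstances face a cap. For small conflicts the cap is much tighter than under optimal delegation, because it must offset the overshooting of everyone else.

\section{Concluding Remarks}

We have determined the value of unrestricted feedback when the conflict is small and when potential is dispersed. In both cases, a firm that knows one component of the state can improve communication about another component beyond the limit of uninformed mediation.

Several questions remain open. We have not computed $\ell^*(d)$ for a fixed conflict and a fixed distribution of potential, and the speed of convergence in Propositions~\ref{prop:main} and~\ref{prop:kappa} depends on that distribution. When $\kappa(G)=0$ but $G$ has no density, we know only that, for uniform circumstances, the loss is $o(b)$ and at least of order $b^{3/2}$. Finally, we assumed that the firm and the manager agree. If they weight potential differently, our results describe the manager's least loss after a rescaling of $\theta$, but the firm also has a persuasion motive.

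\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:outcomes}}

Fix an equilibrium. Given a report and $\theta$, let the mechanism draw the signals, play the strategy of the reported type, and recommend the receiver's resulting action. That action is her posterior mean of $t$. It therefore lies in $[L,1+H]$, and $\E[t\mid y]=y$ by iterated expectations. The signals are independent of $\omega$ and every type can imitate every other, so the mechanism is truthful.

For any mechanism, put
\[
Y(\omega)=\E[y\mid\omega]=\omega+\mu+h(\omega),\qquad T(\omega)=\E[y^2-2y(\theta+B)\mid\omega].
\]
If type $\omega$ reports $\omega'$, his expected loss is
\begin{equation}\label{eq:report}
T(\omega')-2\omega Y(\omega')+\E_\theta(\omega+\theta+B)^2 .
\end{equation}
Setting $\omega'=\omega$ gives $Q(\omega)$, and hence
\begin{equation}\label{eq:D}
D(\omega)=T(\omega)-2\omega Y(\omega)+2\int_0^\omega Y(z)\,dz+\E(\theta+B)^2 .
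\end{equation}

Suppose that the mechanism is truthful. Adding the constraints of two types shows that $Y$ is nondecreasing. The function $T(\omega)-2\omega Y(\omega)$ is a minimum of affine functions with bounded slopes, and its derivative is $-2Y$ almost everywhere. Thus $D$ is constant, which gives \eqref{eq:envelope}. Conversely, if $Y$ is nondecreasing and $D$ is constant, then for all $\omega,\omega'$,
\begin{equation}\label{eq:IC}
T(\omega')-T(\omega)-2\omega\bigl(Y(\omega')-Y(\omega)\bigr)=2\int_\omega^{\omega'}\bigl(Y(\omega')-Y(z)\bigr)\,dz\ge0 .
\end{equation}
Finally, in a truthful mechanism $\sqrt{Q(\omega)}$ is the minimum over reports of the $L^2$ norm of $y-\theta-B-\omega$. Each of these norms is $1$-Lipschitz in $\omega$. \qed

\subsection{Proof of Lemma \ref{lem:implement}}

Only averages over intervals of types enter the proof, so the hypotheses need hold only for almost every $\omega$. Put $\alpha=1+d\beta_1\ge1$, $\Delta=H-L$ and $\delta=\sigma^4/(4\Delta^2)$. Then $C_0=\var(t)/\delta$.

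\paragraph{Step 1. Make the mechanism finite.}
Let $D_0$ be the constant with $|D-D_0|\le\eta$, and put $\widehat T=T-D+D_0$. By \eqref{eq:D}, the pair $(Y,\widehat T)$ satisfies \eqref{eq:IC}. Hence, for $\omega<\omega'$,
\begin{equation}\label{eq:sandwich}
2\omega\bigl(Y(\omega')-Y(\omega)\bigr)\le\widehat T(\omega')-\widehat T(\omega)\le2\omega'\bigl(Y(\omega')-Y(\omega)\bigr).
\end{equation}
Divide $[0,1]$ into equal cells $I_1,\dots,I_n$. Let $Y_k$, $T_k$ and $\widehat T_k$ be the conditional means of $Y$, $T$ and $\widehat T$ on $I_k$. Define
\[
T^*_1=\widehat T_1,\qquad T^*_{k+1}=T^*_k+\frac{2k}n(Y_{k+1}-Y_k).
\]
Averaging \eqref{eq:sandwich} over adjacent cells and summing gives $|T_k^*-\widehat T_k|\le2(Y_n-Y_1)/n$. Thus $|T^*_k-T_k|\le\eta+O(1/n)$.

Any mechanism that depends only on the reported cell and has moments $(Y_k,T_k^*)$ is truthful. Indeed, $Y_k$ is nondecreasing, and by \eqref{eq:report} type $k/n$ is indifferent between cells $k$ and $k+1$.

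Now define a mechanism $M_n$. After a report in $I_k$, draw $\tilde\omega$ from $f$ conditional on $I_k$, and draw $\tilde y$ from the original mechanism at $(\tilde\omega,\theta)$. Partition $[L,1+H]$ into finitely many intervals of length at most $1/n$. Recommend the conditional mean $y$ of $t$ given the interval that contains $\tilde y$.

By construction $M_n$ is obedient. The triple $(\tilde\omega,\theta,\tilde y)$ has the law generated by the original obedient mechanism, and $|\tilde\omega-\omega|\le1/n$. It follows that $|y-\tilde y|\le2/n$. The loss of $M_n$ is therefore $\ell+O(1/n)$, and its moments satisfy, uniformly in $k$,
\[
|Y_k^n-Y_k|=O(1/n),\qquad|T^n_k-T_k^*|\le\eta+O(1/n).
\]

\paragraph{Step 2. Restore truthfulness.}
Let $\bar y=\E t$ and $a=\sigma^2/(2\Delta)$. Consider an auxiliary mechanism that recommends $\bar y+a\xi$, where $\xi\in\{-1,1\}$ and
\begin{equation}\label{eq:aux}
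\E[\xi\mid I_k,\theta]=u_k/a+\rho_k(\theta-\mu).
\end{equation}
We regard vectors indexed by $k$ as functions of $\omega$. The mechanism is obedient if $\E\xi=0$ and $\E[\xi t]=a$, that is, if
\[
\E u=0\qquad\text{and}\qquad\E[u\omega]/a+\sigma^2\E\rho=a .
\]
In cell $k$, its moments are
\[
Y=\bar y+u_k,\qquad T=\text{const}+2(\bar y-\mu-b)u_k-2\alpha a\sigma^2\rho_k .
\]
Given $u$ with $\E u=0$ and any vector $z$, choose
\[
\rho_k=\frac a{\sigma^2}-\frac{\E[u\omega]}{a\sigma^2}+\frac{2(\bar y-\mu-b)u_k-(z_k-\E z)}{2\alpha a\sigma^2}.
\]
The mechanism is then obedient, and $T$ equals $z_k$ plus a constant. The right side of \eqref{eq:aux} is at most $1/2+\|z\|_\infty/(2\delta)+O(\|u\|_\infty)$ in absolute value. So the probabilities are well defined when $\|z\|_\infty$ is bounded below $\delta$ and $\|u\|_\infty$ is small.

Fix $\eta'>\eta$ with $\ell+C_0\eta'<\sigma^2$, and put $\pi=\eta'/\delta$. Since $\sigma^2<\var(t)$, we have $\pi<1$. Run $M_n$ with probability $1-\pi$. With probability $\pi$, run the auxiliary mechanism with
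\[
u_k=\frac{1-\pi}\pi(Y_k-Y_k^n),\qquad z_k=\frac{1-\pi}\pi(T_k^*-T_k^n).
\]
Here $\E u=0$, because both the original mechanism and $M_n$ are obedient. As $n\to\infty$, we have $\|u\|_\infty\to0$ and $\limsup\|z\|_\infty\le\delta\eta/\eta'<\delta$. So the mixture is well defined for large $n$.

The mixture is obedient. Its moments are $(1-\pi)(Y_k,T^*_k)$ plus constants, so it is truthful. Its loss is at most
\[
\ell+O(1/n)+\pi\var(t)=\ell+C_0\eta'+O(1/n),
\]
which is below $\sigma^2$ for large $n$.

\paragraph{Step 3. Encode the mechanism in private signals.}
Fix such an $n$. Let $\nu$ be the marginal law of the recommendation, which has finite support. For large $P$, choose a map $A$ from the labels $\{1,\dots,P\}$ onto the support of $\nu$. Choose it so that each action has at least $n$ labels and the label frequencies converge to $\nu$ as $P\to\infty$. The message set is $\{1,\dots,P\}$.

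Given $\theta$, the designer draws a recommendation $y_k$ for each cell $k$, independently and according to the mechanism. She then draws distinct labels $i_1,\dots,i_n$, uniformly subject to $A(i_k)=y_k$. Independently, she draws a uniform permutation $\varphi$ of $\{1,\dots,P\}$. The signals are
\[
s_R=\varphi,\qquad s_S=(m_1,\dots,m_n)=\bigl(\varphi^{-1}(i_1),\dots,\varphi^{-1}(i_n)\bigr).
\]
Conditional on $\theta$ and the labels, $s_R$ is a uniform permutation and $s_S$ is a uniform list of distinct messages. So each signal on its own is independent of $\theta$ and the labels. Let a sender in $I_k$ send $m_k$, and let the receiver choose $A(\varphi(m))$. This reproduces the outcome of the mechanism.

The receiver's information is equivalent to the pair $(\varphi,i_k)$, where $k$ is the sender's cell. The permutation is independent of $(\omega,\theta,i_k)$. By symmetry, $i_k$ is uniform on $A^{-1}(y_k)$ conditional on $(\omega,\theta,y_k)$. Her posterior mean of $t$ is therefore $y_k$, by obedience. Every pair $(\varphi,m)$ has positive probability, so there are no beliefs off the path to specify.

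For the sender, sending $m_{k'}$ is equivalent to reporting cell $k'$, which is unprofitable. Any message outside his list yields a label that is uniform on the $P-n$ unused labels, conditional on $\theta$, the used labels and $s_S$. As $P\to\infty$, the resulting action converges in total variation to a draw from $\nu$ that is independent of $\theta$.

Compare this independent draw with a report drawn at random from $f$. Both give the action the marginal law $\nu$. By \eqref{eq:report}, the independent draw raises the loss of every type by $2\alpha\cov(y,\theta)$, where the covariance is taken under the mechanism. Since its loss is below $\sigma^2$,
\[
\cov(y,\theta)=\sigma^2+\cov(e,\theta)\ge\sigma^2-\sigma\sqrt{\E e^2}>0 .
\]
A random report is no better than the truth, so for large $P$ no type gains from an unlisted message. We have an equilibrium. Letting $n\to\infty$ and $\eta'\downarrow\eta$ completes the proof. \qed

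\subsection{Proof of Lemma \ref{lem:test}}

For part 1, monotonicity of $y+\lambda(y)$ gives $e\{\lambda(y)-\lambda(t)\}\ge-e^2$. Obedience gives $\E[e\lambda(y)]=0$. Take expectations.

For part 2, $\Lambda f$ has bounded variation and $d(\Lambda f)\ge-(f+|f'|)\,d\omega\ge-Kf\,d\omega$. Using \eqref{eq:envelope} and integrating by parts,
\[
\E[e\Lambda]=\int_0^1\Bigl(b-\frac{Q'}2\Bigr)\Lambda f\,d\omega
=b\,\E\Lambda+\frac12\Lambda(0)f(0)Q(0)+\frac12\int_0^1Q\,d(\Lambda f).
\]
The claim follows because $Q\ge0$. \qed

\subsection{Proof of Proposition \ref{prop:linear}}

Consider cases 1 and 2. Let $x$ be the mean of $\theta$ given the public signal in case 1, and let $x=\theta$ in case 2. In both cases $\E[(y-\omega)(\theta-x)]=0$, so that $\E[e(\theta-x)]=-\E(\theta-x)^2$. The receiver knows $1+x-y=(1-\omega)-e-(\theta-x)$ when she acts. Hence
\[
0=\E[e(1+x-y)]=\E[e(1-\omega)]-\ell+\E(\theta-x)^2 .
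\]
Thus $\E[e(1-\omega)]\le\ell$. Part 2 of Lemma~\ref{lem:test} with $\Lambda=1-\omega$, together with \eqref{eq:triangle}, gives
\begin{equation}\label{eq:linear}
\ell+\frac K2\bigl(\sqrt\ell+d\beta(H)\bigr)^2\ge b\,\E[1-\omega].
\end{equation}

In case 3, the induced mechanism is truthful conditional on each $\theta$. Let $\lambda(y)=(1+L-y)^+$. Apply part 2 of Lemma~\ref{lem:test} conditional on $\theta$ with $\Lambda(\omega)=\lambda(\omega+\theta)$, take expectations, and apply part 1. This gives \eqref{eq:linear} with right side $d\,\E[\beta(\theta)\lambda(t)]$, which is positive because $L\in\Theta$. In all three cases, the linear lower bound follows.

If $f\equiv1$, then \eqref{eq:linear} gives $\ell\ge b/3-o(b)$. For the converse, recall from \citet{CS} that the best equilibrium with a known bias $b'>0$ has $n$ intervals, where $2b'n(n-1)<1\le2b'n(n+1)$. Its loss is
\[
\frac1{12n^2}+\frac{b'^2(n^2-1)}3=\frac{b'(1-b')}3+\frac{(2n^2b'-1)^2}{12n^2}\le\frac{b'}3 ;
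\]
the identity is Lemma~3.1 of \citet{JR}, and the inequality uses $|2n^2b'-1|\le2b'n$. Publicly announcing the cell of $\theta$ in a finite partition of mesh $d$ therefore gives a loss of at most $b/3+d^2$. In case 2, sending no feedback gives a loss of at most $b/3$. \qed

\subsection{Proof of Lemma \ref{lem:push}}

Let $g$ be the density of $G$. Choose $g_0>0$ such that $A=\{g\ge g_0\}$ has positive Lebesgue measure $|A|$. Translation is continuous in $L^1$, so there is an integer $n$ such that, with $\delta=1/n$,
\[
|A\cap(A-s)|\ge|A|/2\quad\text{whenever }|s|\le4\delta .
\]
Set $\varepsilon_0=\delta$, and divide $[0,1]$ into cells $I_1,\dots,I_n$ of length $\delta$. Define an antisymmetric function $k$ by
\[
k(\omega,\omega')=
\begin{cases}
\bigl(r(\omega)-r(\omega')\bigr)/\delta,&\omega,\omega'\in I_j,\\[2pt]
\delta^{-2}\int_0^{j\delta}r,&\omega\in I_j,\ \omega'\in I_{j+1},
\end{cases}
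\]
with $k=0$ if the two cells are neither equal nor adjacent. Then $|k|\le2\|r\|_\infty/\delta^2$. Since $\int_0^1r=0$, we also have $\int_0^1k(\omega,\omega')\,d\omega'=r(\omega)$.

Select pairs $(\omega,\omega')$ according to the measure $\varepsilon^{-1}k(\omega,\omega')^+\,d\omega\,d\omega'$. For each pair put $s=\omega-\omega'+2\varepsilon$, so that $|s|\le4\delta$. Draw $\theta$ uniformly from $A\cap(A-s)$ and put $\theta'=\theta+s$. Assign the action $\omega+\theta+\varepsilon$ to both $(\omega,\theta)$ and $(\omega',\theta')$.

The two errors are $\varepsilon$ and $-\varepsilon$, so this is a plan. Its push at $\omega$ is
\[
\int_0^1\bigl\{k(\omega,\omega')^+-k(\omega',\omega)^+\bigr\}\,d\omega'=r(\omega).
\]
Conditional on the pair, each of $\theta$ and $\theta'$ has density at most $2\cdot\ind_A/|A|\le2g/(g_0|A|)$. The load is therefore at most $4\|r\|_\infty/(\varepsilon\delta^2g_0|A|\min f)$. \qed

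\subsection{Proof of Proposition \ref{prop:main}}

\paragraph{Step 1. Establish the lower bound.}
Take truthful and obedient mechanisms along a sequence $d\to0$. By \eqref{eq:triangle}, it suffices to prove the bound for $\E Q$ in place of $\ell$. We may assume that $\E Q=O(b^{3/2})$, since otherwise there is nothing to prove. Obedience gives $\E h=0$. By \eqref{eq:envelope},
\begin{equation}\label{eq:top}
2b=\int_0^1Q'f=f(1)Q(1)-f(0)Q(0)-\int_0^1Qf'\le f(1)Q(1)+K\,\E Q .
\end{equation}
Hence $Q(1)\ge w^2$ for some $w=(1+o(1))\sqrt{2b/f(1)}$. Since $\sqrt Q$ is $1$-Lipschitz,
\[
\E Q\ge\int_{1-w}^1(\omega-1+w)^2f(\omega)\,d\omega=\bigl(1+o(1)\bigr)\frac{(2b)^{3/2}}{3\sqrt{f(1)}} .
\]

\paragraph{Step 2. Construct the cap.}
Now let $G$ have density $g$. For small $\tau>0$, define
\[
\chi(\theta)=(1-\tau)\,\ind\bigl\{g(\theta)\le1/\tau,\ G\bigl((\theta,\theta+\tfrac12)\bigr)\ge\tau\bigr\},\qquad q=\E\chi(\theta).
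\]
A point $\theta\in\Theta$ with $G((\theta,\theta+\frac12))=0$ is the left end of a component of $\mathbb R\setminus\Theta$. There are only countably many such points, so $q\to1$ as $\tau\to0$.

Fix $\tau$ with $q>0$. Put $b_\chi=\E[\chi B]/q$, and define $c$ by $q\,\E(\omega-c)^+=b$. As $d\to0$,
\begin{equation}\label{eq:width}
1-c=\bigl(1+o(1)\bigr)\sqrt{\frac{2b}{qf(1)}} .
\end{equation}
Let $\varepsilon=C_1d$, where the constant $C_1$ is chosen in Step 3. Define
\[
\Phi=\E\bigl[(\omega-c-b_\chi)\ind\{\omega\ge c\}\bigr]=b/q-b_\chi\Pr(\omega\ge c).
\]
For small $d$, we have $0<\Phi\le b/q$ and $c+b_\chi-\varepsilon\in(\frac12,1)$.

The first plan has two parts. In the \emph{capped part}, each state $(\omega,\theta)$ with $\omega\ge c$ receives the action $c+b_\chi+\theta$ with probability $\chi(\theta)$. In the \emph{offsetting part}, select $\theta$ according to the measure $(\Phi/\varepsilon)\chi(\theta)\,dG(\theta)$. Draw $\theta'$ from $G$ conditional on $(\theta,\theta+\frac12)$, and put
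\[
\omega'=c+b_\chi-\varepsilon+\theta-\theta'\in(0,1).
\]
Assign the same action $c+b_\chi+\theta$ to the state $(\omega',\theta')$. Its error is $\varepsilon$.

At the action indexed by $\theta$, the capped part has total error $-\Phi\chi(\theta)\,dG(\theta)$, and the offsetting part has the opposite total error. Together they form a plan.

The capped part has load at most $1-\tau$ and contributes $qf(\omega)(b_\chi-\omega+c)\ind\{\omega\ge c\}$ to the push. In the offsetting part, the joint density of $(\theta,\theta')$ is at most $\Phi g(\theta')/(\varepsilon\tau^2)$. The change of variables to $(\omega',\theta')$ preserves Lebesgue measure. So this part has load at most $\Phi/(\varepsilon\tau^2\min f)$, and its contribution $p(\omega)$ to the push lies in $[0,\Phi/\tau^2]$.

\paragraph{Step 3. Give each type the required overshoot.}
We aim for
\begin{equation}\label{eq:target}
h(\omega)=b-q(\omega-c)^+ .
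\end{equation}
The difference between $fh$ and the push of the first plan is
\[
r(\omega)=f(\omega)\bigl(b-qb_\chi\ind\{\omega\ge c\}\bigr)-p(\omega).
\]
It integrates to zero, because $fh$ does by the choice of $c$ and every push does. Moreover $\|r\|_\infty\le C_2d$, where $C_2$ does not depend on $C_1$ or $d$.

For small $d$, Lemma~\ref{lem:push} supplies a second plan with push $r$, errors $\pm\varepsilon$, and load at most $CC_2/C_1$. The load of the offsetting part is also at most a constant times $1/C_1$. Fix $C_1$ so large that these two loads sum to at most $\tau$. The sum of the two plans then has load at most one. It defines an obedient mechanism that satisfies \eqref{eq:target}. Since $q\le1$, the function $\omega+h(\omega)$ is nondecreasing.

\paragraph{Step 4. Evaluate the mechanism.}
Outside the capped part, $|e|\le\varepsilon=O(d)$. On the capped part, $e-B=-(\omega-c)+(b_\chi-B)$, and $\E[\chi(b_\chi-B)]=0$. Hence, uniformly in $\omega$,
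\[
Q(\omega)=q\bigl((\omega-c)^+\bigr)^2+O(d^2).
\]
By \eqref{eq:target}, $2\int_0^\omega(h-b)=-q((\omega-c)^+)^2$. Therefore $D=O(d^2)$ uniformly. By \eqref{eq:width} and \eqref{eq:triangle}, the loss is
\[
\ell=\bigl(1+o(1)\bigr)\frac{(2b)^{3/2}}{3\sqrt{qf(1)}} .
\]
Lemma~\ref{lem:implement} gives $\ell^*(d)\le\ell+O(d^2)$, with signals that are separately independent of $\theta$. Let $d\to0$ and then $\tau\to0$. \qed

\subsection{Proof of Corollary \ref{cor:public}}

The design problem separates across the finitely many realizations of $s$. After each one, potential has a density and the average bias is $b_s$. Apply Proposition~\ref{prop:main} to each realization and take expectations. The last claim follows from Jensen's inequality, since $\E b_s=b$ and $b_s/b$ does not depend on $d$. \qed

\subsection{Proof of Proposition \ref{prop:kappa}}

Let $\Lambda(\omega)=\inf\{z-\omega:z\in\Omega_G,\ z\ge\omega\}$. On a gap, $\Lambda$ is the distance to the gap's right end. Elsewhere it vanishes, apart from countably many points. Hence $\kappa(G)=2\int_0^1\Lambda$.

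\paragraph{Step 1. Establish the lower bound.}
For $y\le1+H$, define
\[
\lambda(y)=\inf\{z+\theta'-y:\ z\in\Omega_G,\ \theta'\in\Theta,\ z+\theta'\ge y\}.
\]
Both $y+\lambda(y)$ and $\omega+\Lambda(\omega)$ are nondecreasing, and $\Lambda(1)=0$. We claim that
\[
\lambda(\omega+\theta)=\Lambda(\omega)\quad\text{for all }\omega\in(0,1]\text{ and }\theta\in\Theta .
\]
Taking $\theta'=\theta$ gives ``$\le$''. For the converse, let $z+\theta'\ge\omega+\theta$ and put $z'=z+\theta'-\theta\ge\omega$. If $z'\le1$, then $z'\in\Omega_G$, so $z'-\omega\ge\Lambda(\omega)$. If $z'>1$, then $z'-\omega>1-\omega\ge\Lambda(\omega)$. This proves the claim.

The two parts of Lemma~\ref{lem:test}, with $K=1$, now give
\[
\ell\ge\E[e\lambda(t)]=\E[e\Lambda(\omega)]\ge\frac{\kappa(G)b}2-\frac12\bigl(\sqrt\ell+d\beta(H)\bigr)^2 .
\]
Thus $\ell\ge\kappa(G)b/3-o(b)$.

\paragraph{Step 2. Move overshoot from the top to points of $\Omega_G$.}
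Take points $z_1<\dots<z_n=1$ of $\Omega_G$. Put $z_0=0$, $x_i=z_i-z_{i-1}$ and $\kappa_n=\sum_ix_i^2$. Along finite subsets that increase to a dense subset of $\Omega_G$, the sum $\kappa_n$ converges to $\kappa(G)$. It therefore suffices to show that $\limsup\ell^*(d)/b\le\kappa_n/3$.

By the definition of $\Omega_G$, each $z_i$ is joined to $1$ by a finite chain in $\Omega_G$. Consecutive points $z,z'$ of a chain satisfy $z+\theta_1=z'+\theta_2$ for some $\theta_1,\theta_2\in\Theta$. Fix these chains, and fix $w>0$ smaller than every point on them. Let $\rho$ be a smooth probability density with compact support in $(-w,0)$, and let $P$ be its distribution function.

Call the density of the $\omega$-marginal of $(y-t)^2\,\Pi$ the \emph{spread} of a plan $\Pi$. The plans below depend on a small number $\varepsilon>0$ but not on $d$. For fixed $\varepsilon$, each has bounded load and a smooth push.

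Consider one link $z+\theta_1=z'+\theta_2$. Let $G_j$ be $G$ conditional on $|\theta-\theta_j|\le\varepsilon$, and let $\bar\theta_j$ be its mean. Select $u$ according to the measure $\varepsilon^{-1}\rho(u)\,du$. Assign the action $z+\theta_1+u$ to both of the following groups of states:
\[
\omega=z+u+\theta_1-\bar\theta_1-\varepsilon\ \text{ with }\theta\sim G_1,
\qquad
\omega=z'+u+\theta_2-\bar\theta_2+\varepsilon\ \text{ with }\theta\sim G_2 .
\]
For small $\varepsilon$, these values of $\omega$ lie in $(0,1)$. The mean errors of the two groups are $\varepsilon$ and $-\varepsilon$, so this is a plan. All errors are at most $3\varepsilon$ in absolute value. As $\varepsilon\to0$, the push converges uniformly to $\rho(\omega-z)-\rho(\omega-z')$, and the spread converges uniformly to zero.

For each $i<n$, add these plans along the chain from $z_i$ to $1$, with weight $x_i$. The pushes telescope. In the limit the total push is $J'$, where
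\[
J(\omega)=\sum_{i<n}x_i\bigl\{P(\omega-z_i)-P(\omega-1)\bigr\}.
\]
Note that $J(0)=0$ and $0\le J(\omega)\le\omega+w$. Also $J(\omega)\ge z_{i-1}$ whenever $z_{i-1}\le\omega\le1-w$. Hence
\begin{equation}\label{eq:J}
\int_0^1\bigl(\omega-J(\omega)\bigr)\,d\omega\le\frac{\kappa_n}2+w .
\end{equation}

\paragraph{Step 3. Pool neighboring types.}
Choose a smooth function $a$ with compact support in $(0,1)$ such that
\[
0\le3a(\omega)\le2\bigl(\omega-J(\omega)+w\bigr),\qquad\int_0^1a\ge\frac23\int_0^1\bigl(\omega-J(\omega)\bigr)\,d\omega .
\]
Select $u$ according to the measure $a(u)\,du/(2\varepsilon^2)$ and draw $\theta$ from $G$. Assign the action $u+\theta$ to both $(u-\varepsilon,\theta)$ and $(u+\varepsilon,\theta)$. This plan has push $\{a(\omega+\varepsilon)-a(\omega-\varepsilon)\}/(2\varepsilon)$ and spread $\{a(\omega+\varepsilon)+a(\omega-\varepsilon)\}/2$.

Add it to the plan from Step 2. The sum has push $h_\varepsilon\to a'+J'$ and spread $v_\varepsilon\to a$, both uniformly. Define
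\[
r_\varepsilon(\omega)=3w+2\int_0^\omega\bigl(1-h_\varepsilon(z)\bigr)\,dz .
\]
It converges uniformly to $3w+2(\omega-J-a)$. This limit is at least $a+w$. By \eqref{eq:J}, its integral is at most $\kappa_n/3+4w$. We can therefore fix $\varepsilon$ so that
\[
r_\varepsilon\ge v_\varepsilon\qquad\text{and}\qquad\int_0^1r_\varepsilon\le\frac{\kappa_n}3+5w .
\]

\paragraph{Step 4. Complete the incentives and scale the plan.}
Add a last plan that assigns the action $\omega+\mu$ to $(\omega,\theta)$, with load $(r_\varepsilon(\omega)-v_\varepsilon(\omega))/\sigma^2$. It withholds potential from the receiver. Its push is zero and its spread is $r_\varepsilon-v_\varepsilon$.

Multiply the sum of all the plans by $b$. For small $d$ the load is at most one, so we obtain an obedient mechanism with
\[
h=bh_\varepsilon,\qquad\E[e^2\mid\omega]=br_\varepsilon(\omega),\qquad\E\bigl[|e|\,\big|\,\omega\bigr]=O(d).
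\]
Since $h_\varepsilon$ is Lipschitz, $\omega+h(\omega)$ is increasing for small $d$. Moreover $Q=br_\varepsilon+O(d^2)$, and so $D=3wb+O(d^2)$ uniformly. Lemma~\ref{lem:implement} gives
\[
\ell^*(d)\le(\kappa_n/3+5w)\,b+O(d^2).
\]
Let $d\to0$ and then $w\to0$. \qed

\subsection{Proof of Corollary \ref{cor:binary}}

In the binary case, $\Omega_G=\{1,1-\Delta,1-2\Delta,\dots\}\cap(0,1]$, which gives part 1. More generally, if two points of $\Theta$ differ by $x\in(0,1)$, then $\Omega_G$ contains every positive number of the form $1-jx$ with $j\ge0$ an integer. Every gap then has length at most $x$, so $\kappa(G)\le x$. An infinite compact set has arbitrarily small differences, which gives part 2. If no two points of $\Theta$ are less than one apart, then $\Omega_G=\{1\}$ and $\kappa(G)=1$. Part 3 now follows from Propositions~\ref{prop:linear} and~\ref{prop:kappa}. \qed

\subsection{Proof of Proposition \ref{prop:diffuse}}

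Put $c=1-\sqrt{2b}\ge0$. In a truthful and obedient mechanism, the equalities in \eqref{eq:top} give $Q(1)=Q(0)+2b\ge2b$. Since $\sqrt Q$ is $1$-Lipschitz, $Q(\omega)\ge((\omega-c)^+)^2$. Since $\E e=0$ and the bias is constant,
\[
\ell=\E Q-b^2\ge\frac{(2b)^{3/2}}3-b^2 .
\]

For the converse, let $\phi(\omega)=\min\{\omega,c\}+b$, which takes values in $[0,2]$. The choice of $c$ gives
\[
\E[\phi(\omega)-\omega]=0,\qquad\E\bigl(\phi(\omega)-\omega\bigr)^2=\frac{(2b)^{3/2}}3-b^2 .
\]
Let $g_N$ be the density of $N\theta_0$, and define
\[
m_N(y)=\inf_{0\le s\le2}g_N(y-s),\qquad1-p_N=\int m_N(y)\,dy .
\]
The density of $\theta_0$ is bounded and is continuous except at two points. After the substitution $y=Nx$, dominated convergence shows that $p_N\to0$.

Select $(\omega,y)$ according to the measure $m_N(y)\,d\omega\,dy$, and assign the action $y$ to the state $(\omega,y-\phi(\omega))$. Conditional on $y$, the type is uniform and the error $\phi(\omega)-\omega$ has mean zero. So this is a plan. Its load is at most one, because $m_N(\theta+\phi(\omega))\le g_N(\theta)$.

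In the resulting obedient mechanism, each type is covered by the plan with probability $1-p_N$. Hence
\[
h(\omega)=(1-p_N)\bigl(b-(\omega-c)^+\bigr),\qquad Q(\omega)=(1-p_N)\bigl((\omega-c)^+\bigr)^2+p_Nb^2 .
\]
Thus $\omega+h(\omega)$ is nondecreasing, and $D(\omega)=p_Nb^2-2p_Nb\omega$ stays within $p_N$ of a constant. The loss is $(1-p_N)\{(2b)^{3/2}/3-b^2\}$.

As $N\to\infty$, each of $(H-L)^2$, $\var(t)$ and $\sigma^2$ is of order $N^2$. So $C_0$ stays bounded while $\sigma^2\to\infty$. For large $N$, Lemma~\ref{lem:implement} gives
\[
\ell^*(b)\le\frac{(2b)^{3/2}}3-b^2+C_0p_N ,
\]
and the last term tends to zero. \qed

\end{document}
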